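\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,esint,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ahom}{\overline{\mathcal{A}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ahom}{\overline{\mathbf{a}}}
\newcommand{\T}{\mathsf{t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
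\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\nn}[1]{|\!|\!| #1|\!|\!|}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Parabolic homogenization by decorrelation in time]{Quantitative stochastic homogenization of parabolic equations by decorrelation in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armstrong, Bordas and Mourrat on uniformly parabolic equations whose coefficients have a finite range of dependence in space and time: the Cauchy-Dirichlet problem homogenizes at an algebraic rate, with optimal stochastic integrability. The main observation is that different time intervals make almost orthogonal contributions to the corrector. The rate then follows from energy estimates, with no variational principle, subadditive quantity or renormalization. The Meyers estimate is not needed either, so the result extends to all boundary data of finite energy. We also include the deduction of the large-scale regularity and Liouville theorems.
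\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and informal summary of results}
This paper concerns the rate at which solutions of
\begin{equation*}
\partial_t u^\ep-\nabla\cdot(\a^\ep\nabla u^\ep)=0,
\qquad \a^\ep(t,x):=\a\left(\frac{t}{\ep^2},\frac{x}{\ep}\right),
\end{equation*}
approach those of an equation with a constant matrix $\ahom$. The field $\a$ is random, stationary and uniformly elliptic, and it has a finite range of dependence. It need not be symmetric or continuous.

Armstrong, Bordas and Mourrat~\cite{ABM} proved an algebraic rate with optimal stochastic integrability and deduced a large-scale regularity theory. Their proof extends the elliptic method of~\cite{AS,AKM}. It recasts the equation as a convex minimization problem in twice as many variables, and shows by an iteration over scales that two subadditive quantities converge. The iteration relies on a multiscale Poincar\'e inequality and on a Caccioppoli inequality in negative norms, obtained from a parabolic Helmholtz-Hodge decomposition. A two-scale expansion and a global Meyers estimate finish the argument. The only other proof of a rate under these assumptions that we know of is due to Lau~\cite{Lau}. It covers high contrast and weaker mixing, and also proceeds by renormalizing these quantities. Geng and Xu~\cite{GX} obtain sharp rates under a different hypothesis, a spectral gap inequality. For the qualitative theory, see~\cite{BCF}.

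These approaches use the randomness in time in the same way as the randomness in space. We use instead the fact that time has a direction. Let $\phi$ solve
\begin{equation*}
\partial_t\phi=\nabla\cdot\a(e+\nabla\phi),\qquad \phi(0,\cdot)=0.
\end{equation*}
The energy estimate bounds the mean square of $\phi(T)$ by $CT$, and the main difficulty is to improve this by a power of $T$. We cut the source $\nabla\cdot(\a e)$ into $N$ time slabs of length $L=T/N$ and make two observations.
\begin{enumerate}
\item The contribution of one slab is a divergence, and therefore decays at an algebraic rate once its source is switched off.
\item The contributions of nonadjacent slabs are almost orthogonal. Their inner product is the conserved pairing of a forward solution, which depends only on the past, with a backward solution, which depends only on the future.
\end{enumerate}
Each takes a few lines to prove. Together they improve the bound to $C(TN^{-\theta}+N^2)$, with $\theta=(1+\Lambda^2)^{-1}$. One integration by parts then shows that the averaged flux of any solution is close to $\ahom$ times its averaged gradient. The best constant in this statement is a bounded, local random variable, so the optimal stochastic integrability follows from an exponential moment bound for independent sums. Decorrelation in time is essential here: the argument gives no new proof of the elliptic theorem.

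Several ingredients are borrowed. The closest precedent for the second observation is the martingale decomposition of the quenched mean of a random walk whose environment is independent in time; see Rassoul-Agha and Sepp\"al\"ainen~\cite{RS} and Joseph and Rassoul-Agha~\cite{JR}. There the variance is estimated by following two walks in the same environment. The first observation is proved by a differential inequality in the style of Nash~\cite{Nash}. Approximating correctors by means of the parabolic flow is familiar from~\cite{GNO,GO}. The integration by parts is the oscillating test function method of Murat and Tartar~\cite{MT}. Its output is a coarse-graining inequality in the sense of~\cite{AK,Lau}, for the field $(\a-\ahom)\nabla u$ called the homogenization commutator in~\cite{DGO}. The concentration step is that of~\cite{AS} and~\cite[Section~4.3]{ABM}. The $L^2$ error is estimated by Aubin-Nitsche duality with a distance weight; both devices are also used in~\cite{GX}. The passage to regularity follows~\cite{AL} and~\cite[Chapter~3]{AKM}, and we claim no novelty for it. No result on homogenization is assumed in the proofs.

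\subsection{Assumptions}
Let $d\geq2$ and $\Lambda\geq1$. We write $\Omega$ for the set of measurable fields $\a:\R\times\R^d\to\R^{d\times d}$ such that
\begin{equation*}
\xi\cdot\a(t,x)\xi\geq\Lambda^{-1}|\xi|^2
\quad\text{and}\quad
|\a(t,x)\xi|\leq\Lambda|\xi|
\qquad\text{for all }t,x,\xi.
\end{equation*}
For a Borel set $W\subseteq\R^{1+d}$, the $\sigma$-algebra $\F_W$ is generated by the maps $\a\mapsto\int_W\varphi\,\a$ with $\varphi\in C_c^\infty(\R^{1+d})$. As in~\cite{ABM}, the probability measure $\P$ on $(\Omega,\F_{\R^{1+d}})$ has two properties.
\begin{enumerate}
\item[(P1)] It is invariant under translations by $\Z\times\Z^d$.
\item[(P2)] If $\dist(W,W')\geq1$, then $\F_W$ and $\F_{W'}$ are independent.
\end{enumerate}
The field $\a^\T(-t,x)$, where $\T$ denotes transposition, satisfies the same assumptions.

\subsection{Notation}
We set $Q_r:=(-r^2,0)\times B_r$ for $r\in(0,\infty]$, and $\|w\|_{\underline L^2(W)}^2:=\fint_W|w|^2$. For an interval $J$, we abbreviate $\F_J:=\F_{J\times\R^d}$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $(d,\Lambda)$.

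\subsubsection*{Function spaces}
For a cylinder $V=I\times U$, the space $H^1_\pa(V)$ has the norm
\begin{equation*}
\|w\|_{H^1_\pa(V)}:=\|w\|_{L^2(I;H^1(U))}+\|\partial_tw\|_{L^2(I;H^{-1}(U))}.
\end{equation*}
The space $W^{1,p}_\pa(V)$ is defined likewise with exponent $p$. The subspace $H^1_{\pa,\sqcup}(V)$ consists of the functions vanishing on $I\times\partial U$ and at the initial time. We put
\begin{equation*}
\|F\|_{\widehat H^{-1}_\pa(V)}:=\sup\left\{\int_VF\cdot w\ :\ \|w\|_{H^1_\pa(V)}\leq1\right\}.
\end{equation*}
For fixed $V$, these norms are equivalent to the normalized ones of~\cite{ABM}. We write $\A(V)$ for the space of local weak solutions of $\partial_tu=\nabla\cdot(\a\nabla u)$ in $V$.

\subsubsection*{The $\O_s$ notation}
The statement $X\leq\O_s(K)$ means $\E[\exp((X_+/K)^s)]\leq2$, and $X\leq Y+\O_s(K)$ means $X-Y\leq\O_s(K)$. By convexity, the bounds $X_n\leq\O_1(K_n)$ imply $\sum_nX_n\leq\O_1(\sum_nK_n)$.

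\subsubsection*{Standard facts}
We use the well-posedness of linear parabolic problems in the energy space and the accompanying product rule in time~\cite{LM}. We also use the Poincar\'e and Caccioppoli inequalities, and the interior derivative estimates for equations with constant coefficients. Finally, if $U$ is a bounded Lipschitz domain and $\dd(x):=\dist(x,\partial U)$, then there exists $C_U<\infty$ such that
\begin{align}
\label{e.layer}
\|w\|_{L^2(U\cap\{\dd\leq r\})}&\leq C_Ur^{1/2}\|w\|_{H^1(U)}
&&\text{for }w\in H^1(U),\ r>0,\\
\label{e.hardy}
\|w/\dd\|_{L^2(U)}&\leq C_U\|\nabla w\|_{L^2(U)}
&&\text{for }w\in H^1_0(U).
\end{align}
The first is the trace inequality integrated across the boundary layer. The second is Hardy's inequality~\cite{Necas}.

\subsection{Statement of the main results}
The deterministic matrix $\ahom$ is constructed in Lemma~\ref{l.correctors}. It satisfies $\xi\cdot\ahom\xi\geq\Lambda^{-1}|\xi|^2$ and $|\ahom|\leq C$.

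\begin{theorem}\label{t.CDP}
Let $s\in(0,2+d)$ and $V=I\times U$, where $U\subseteq B_1$ is a Lipschitz domain and $I=(I_-,0)\subseteq(-\frac14,0)$. There are $\beta(U,d,\Lambda)>0$, $C(s,V,d,\Lambda)<\infty$ and a nonnegative random variable $\X\leq\O_1(C)$ with the following property. For all $\ep\in(0,\frac12]$ and $f\in H^1_\pa(V)$, the solutions $u^\ep,u\in f+H^1_{\pa,\sqcup}(V)$ of
\begin{equation*}
\partial_tu^\ep=\nabla\cdot(\a^\ep\nabla u^\ep)
\quad\text{and}\quad
\partial_tu=\nabla\cdot(\ahom\nabla u)
\qquad\text{in }V
\end{equation*}
satisfy
\begin{multline}\label{e.main}
\|\nabla u^\ep-\nabla u\|_{\widehat H^{-1}_\pa(V)}
+\|\a^\ep\nabla u^\ep-\ahom\nabla u\|_{\widehat H^{-1}_\pa(V)}
+\|u^\ep-u\|_{L^2(V)}\\
\leq C\|f\|_{H^1_\pa(V)}\left(\ep^{\beta(2+d-s)}+\X\ep^s\right).
\end{multline}
\end{theorem}

Since $\|f\|_{H^1_\pa(V)}\leq C\|f\|_{W^{1,2+\delta}_\pa(V)}$ for each $\delta>0$, this contains~\cite[Theorem~1.1]{ABM}.\footnote{In the arXiv version of~\cite{ABM}, that theorem is printed with $\|\nabla f\|_{W^{1,2+\delta}_\pa}$, while its proof (Proposition~5.3 there) has $\|f\|_{W^{1,2+\delta}_\pa}$. The former is a misprint, since it would force $u^\ep=u$ when $f(t,x)=t$.} Taking $f$ affine shows that only one matrix can satisfy~\eqref{e.main}, so our $\ahom$ is the same as theirs.

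For the second result, let $\Ahom_k$ be the space of polynomial solutions of $\partial_tp=\nabla\cdot(\ahom\nabla p)$ of degree at most $k$, where $t$ has degree two. Let $\A_k$ be the space of $u\in\A(Q_\infty)$ such that $R^{-k-1}\|u\|_{\underline L^2(Q_R)}\to0$ as $R\to\infty$. The following is~\cite[Theorem~1.2]{ABM}.

\begin{theorem}\label{t.reg}
For each $s\in(0,2+d)$, there are $\delta(s,d,\Lambda)\in(0,\frac12]$ and a random variable $\X_s\leq\O_s(C(s,d,\Lambda))$ such that the following hold for all $k\in\N$, with $C=C(k,d,\Lambda)$.
\begin{enumerate}
\item[(i)] To each $u\in\A_k$ corresponds some $p\in\Ahom_k$ such that
\begin{equation}\label{e.liouville}
\|u-p\|_{\underline L^2(Q_R)}\leq CR^{-\delta}\|p\|_{\underline L^2(Q_R)}
\qquad\text{for all }R\geq\X_s.
\end{equation}
\item[(ii)] To each $p\in\Ahom_k$ corresponds some $u\in\A_k$ such that~\eqref{e.liouville} holds.
\item[(iii)] If $R\geq\X_s$ and $u\in\A(Q_R)$, then there is $\phi\in\A_k$ such that
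\begin{equation*}
\|u-\phi\|_{\underline L^2(Q_r)}\leq C(r/R)^{k+1}\|u\|_{\underline L^2(Q_R)}
\qquad\text{for all }r\in[\X_s,R].
\end{equation*}
\end{enumerate}
Moreover, $\dim\A_k=\dim\Ahom_k=\binom{d+k}{d}$ almost surely.
\end{theorem}

\subsection{Outline of the paper}
Section~\ref{s.sublinear} contains the main argument, the improved bound on $\phi$. After two elementary inequalities in Section~\ref{s.ineq}, we use this bound in Section~\ref{s.flux} to compare averaged fluxes and gradients. Theorem~\ref{t.CDP} is proved in Section~\ref{s.CDP} and Theorem~\ref{t.reg} in Section~\ref{s.reg}. Routine points of existence and measurability are checked in Appendix~\ref{s.app}.

\section{Sublinearity of the correctors}\label{s.sublinear}

\subsection{Stationary solutions and basic properties}
A random field $v=v(x;\a)$ on $\R^d$ is \emph{stationary} if $v(x+z;\a)=v(x;\a(\cdot,\cdot+z))$ for $z\in\Z^d$. For such fields, scalar or vector valued, we write
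\begin{equation*}
\av{v}:=\E\int_{(0,1)^d}v,\qquad \|v\|:=\av{|v|^2}^{1/2}.
\end{equation*}
Let $\cH$ be the Hilbert space of stationary fields with $\|v\|<\infty$, and let $\cH^1:=\{v\in\cH:\nabla v\in\cH\}$. The usual energy calculus holds in these spaces; see Appendix~\ref{s.app}. First,
\begin{equation}\label{e.ibp}
\av{g\,\nabla\cdot F}=-\av{\nabla g\cdot F}
\qquad\text{if }g\in\cH^1\text{ and }F,\nabla\cdot F\in\cH.
\end{equation}
Second, given $v(t_0)\in\cH$ and $F\in L^2_t\cH$, the equation $\partial_tv=\nabla\cdot(\a\nabla v+F)$ has a unique solution in $C_t\cH\cap L^2_t\cH^1$ on each interval $[t_0,t_1]$, and
\begin{equation}\label{e.energy}
\|v(t_1)\|^2+\Lambda^{-1}\int_{t_0}^{t_1}\|\nabla v\|^2
\leq\|v(t_0)\|^2+\Lambda\int_{t_0}^{t_1}\|F\|^2.
\end{equation}
The solution is \emph{causal}: it is a measurable function of $v(t_0)$ and of the restrictions of $\a$ and $F$ to the times in $(t_0,t_1)$. The same statements hold backward in time for the adjoint equation. Third, $\av{v(t)g(t)}$ is constant on any interval on which
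\begin{equation}\label{e.pair}
\partial_tv=\nabla\cdot(\a\nabla v)
\quad\text{and}\quad
-\partial_tg=\nabla\cdot(\a^\T\nabla g).
\end{equation}

Fix a unit vector $e$. For $\tau\in\R$, let $\phi^\tau$ be the stationary solution of
\begin{equation*}
\partial_t\phi^\tau=\nabla\cdot\a(e+\nabla\phi^\tau)\quad\text{for }t>\tau,
\qquad\phi^\tau(\tau)=0.
\end{equation*}
Throughout the paper, we set
\begin{equation*}
\theta:=\frac1{1+\Lambda^2},\qquad\alpha:=\frac\theta6.
\end{equation*}

\begin{proposition}\label{p.sublinear}
For all $\tau\in\R$ and $T>0$, we have $\|\phi^\tau(\tau+T)\|\leq CT^{\frac12-\alpha}$.
\end{proposition}

\subsection{Decay and almost orthogonality}
The next two lemmas are the two observations of the introduction. The first makes no use of independence.

\begin{lemma}[Decay of divergences]\label{l.decay}
Let $v$ be a stationary solution of $\partial_tv=\nabla\cdot(\a\nabla v)$ for $t>t_0$, with $v(t_0)=\nabla\cdot F\in\cH$ and $F\in\cH$. Then, for $t>t_0$,
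\begin{equation*}
\|v(t)\|^2\leq\|v(t_0)\|^{2(1-\theta)}\left(\frac{\|F\|^2}{t-t_0}\right)^\theta.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $F\neq0$. Set
\begin{equation*}
h(t):=\|v(t)\|^2,\qquad m(t):=\|F\|+\Lambda\int_{t_0}^t\|\nabla v\|.
\end{equation*}
The field $v(t)$ is the divergence of $F+\int_{t_0}^t\a\nabla v$, whose norm is at most $m(t)$. Hence~\eqref{e.ibp} gives $h\leq m\|\nabla v\|=\Lambda^{-1}mm'$. By the energy identity,
\begin{equation*}
\Lambda^2h'\leq-2\Lambda\|\nabla v\|^2=-2m'\|\nabla v\|\leq-2hm'/m.
\end{equation*}
Thus $h^{\Lambda^2}m^2$ is nonincreasing. Since $h$ is also nonincreasing, $m(t)^2\geq2\Lambda\int_{t_0}^th\geq(t-t_0)h(t)$. Therefore $(t-t_0)h(t)^{1+\Lambda^2}\leq h(t_0)^{\Lambda^2}\|F\|^2$, which is the claim.
\end{proof}

\begin{lemma}[Almost orthogonality]\label{l.orth}
Let $L\geq2$, and let $v,g$ be stationary solutions of~\eqref{e.pair} on $J=[t_0,t_0+L]$. Suppose, for each $t\in J$, that $\av{v(t)}=0$, that $v(t)$ is $\F_{(-\infty,t]}$-measurable and that $g(t)$ is $\F_{[t,\infty)}$-measurable. Then the constant $\av{vg}$ satisfies
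\begin{equation*}
|\av{vg}|\leq\frac CL\,\|v(t_0)\|\,\|g(t_0+L)\|.
\end{equation*}
\end{lemma}

\begin{proof}
For almost every $t\in[t_0+1,t_0+L]$, the equation for $v$ and~\eqref{e.ibp} give
\begin{equation*}
\av{v(t)g(t)}=\av{v(t-1)g(t)}-\int_{t-1}^t\av{\nabla g(t)\cdot\a(t')\nabla v(t')}\,dt'.
\end{equation*}
By (P2), the fields $v(t-1)$ and $g(t)$ are independent. The function $\E[v(t-1)]$ has mean zero on the unit cube, so the Poincar\'e and Jensen inequalities yield
\begin{equation*}
|\av{v(t-1)g(t)}|
=\left|\int_{(0,1)^d}\E[v(t-1)]\,\bigl(\E[g(t)]-\av{g(t)}\bigr)\right|
\leq C\|\nabla v(t-1)\|\,\|\nabla g(t)\|.
\end{equation*}
We integrate over $t$ and use the Cauchy-Schwarz inequality to get
\begin{equation*}
(L-1)|\av{vg}|\leq C\left(\int_J\|\nabla v\|^2\right)^{\frac12}\left(\int_J\|\nabla g\|^2\right)^{\frac12}.
\end{equation*}
The lemma now follows from~\eqref{e.energy}, applied forward to $v$ and backward to $g$.
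\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.sublinear}]
By~\eqref{e.energy}, we may assume that $T\geq8$. Let $N:=\lfloor T^{1/3}\rfloor$, $L:=T/N$ and $t_k:=\tau+kL$. By linearity, $\phi^\tau=\sum_{k=1}^Nv_k$ on $[t_0,t_N]$, where
\begin{equation*}
\partial_tv_k=\nabla\cdot\a\left(\1_{(t_{k-1},t_k)}e+\nabla v_k\right),
\qquad v_k=0\quad\text{for }t\leq t_{k-1}.
\end{equation*}
At all times, $\av{v_k(t)}=0$ and $\|v_k(t)\|^2+\int_{t_0}^t\|\nabla v_k\|^2\leq CL$.

\smallskip
\emph{Step 1. The diagonal terms.} We have $v_k(t_k)=\nabla\cdot F_k$, where $F_k:=\int_{t_{k-1}}^{t_k}\a(e+\nabla v_k)$ satisfies $\|F_k\|\leq CL$. Lemma~\ref{l.decay} gives the following for $k<N$, and it is clear for $k=N$:
\begin{equation*}
\|v_k(t_N)\|^2\leq CL(N-k+1)^{-\theta}.
\end{equation*}

\emph{Step 2. The off-diagonal terms.} Let $j\leq k-2$, and let $g$ solve the backward equation in~\eqref{e.pair} with $g(t_N)=v_k(t_N)$. This terminal condition is $\F_{[t_{k-1},\infty)}$-measurable. Hence $g(t)$ is $\F_{[t,\infty)}$-measurable for every $t\leq t_{k-1}$. The source of $v_j$ vanishes after time $t_{k-2}$, so $\av{v_jg}$ is constant on $[t_{k-2},t_N]$. Lemma~\ref{l.orth}, applied on $[t_{k-2},t_{k-1}]$, gives
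\begin{equation*}
|\av{v_j(t_N)v_k(t_N)}|\leq\frac CL\|v_j(t_{k-2})\|\,\|g(t_{k-1})\|\leq C.
\end{equation*}

\emph{Step 3. The conclusion.} We expand the square, using the Cauchy-Schwarz inequality for the terms with $|j-k|=1$:
\begin{equation*}
\|\phi^\tau(t_N)\|^2\leq3\sum_{k=1}^N\|v_k(t_N)\|^2+CN^2
\leq CTN^{-\theta}+CN^2\leq CT^{1-\frac\theta3}.\qedhere
\end{equation*}
\end{proof}

\section{Functional inequalities}\label{s.ineq}

We need two well-known deterministic inequalities.

\begin{lemma}\label{l.poincare}
If $u\in\A(Q_1)$ and $\nabla u\in L^2(Q_1)$, then $\|u-b\|_{H^1_\pa(Q_1)}\leq C\|\nabla u\|_{L^2(Q_1)}$ for some $b\in\R$.
\end{lemma}

\begin{proof}
The equation bounds $\partial_tu$. Fix $\chi\in C_c^\infty(B_1)$ with unit integral, and put $m(t):=\int\chi\,u(t)$. Both $|m'(t)|$ and $\|u(t)-m(t)\|_{L^2(B_1)}$ are at most $C\|\nabla u(t)\|_{L^2(B_1)}$, by the equation and the Poincar\'e inequality respectively. Take $b:=m(-\frac12)$.
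\end{proof}

\begin{lemma}\label{l.shift}
Let $J$ be an interval, and extend $w\in H^1_\pa(J\times\R^d)$ by zero to $\R^{1+d}$. If $\|w\|_{H^1_\pa(J\times\R^d)}\leq1$, then, for all $(\tau,y)\in\R^{1+d}$,
\begin{equation*}
\sup_{t\in J}\|w(t)\|_{L^2(\R^d)}\leq C
\quad\text{and}\quad
\|w(\cdot+(\tau,y))-w\|_{L^2(\R^{1+d})}\leq C\bigl(|\tau|^{1/2}+|y|\bigr),
\end{equation*}
where $C$ depends only on a lower bound for $|J|$.
\end{lemma}

\begin{proof}
The first bound follows from $\bigl|\frac d{dt}\|w\|_{L^2}^2\bigr|\leq2\|w\|_{H^1}\|\partial_tw\|_{H^{-1}}$. Shifts in space are controlled by $\nabla w$. For a shift in time by $\tau>0$, if $t$ and $t+\tau$ both lie in $J$, then
\begin{equation*}
\|w(t+\tau)-w(t)\|_{L^2}^2\leq\|w(t+\tau)-w(t)\|_{H^1}\int_t^{t+\tau}\|\partial_tw\|_{H^{-1}},
\end{equation*}
and the integral of the right side over such $t$ is at most $2\tau$. The set of $t$ for which exactly one of $t$ and $t+\tau$ lies in $J$ has measure at most $2\tau$, and there we use the first bound.
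\end{proof}

\section{Convergence of averaged fluxes}\label{s.flux}

Fix a nonnegative $\eta\in C_c^\infty(Q_1)$ with unit integral, and set $\eta_\ell(t,x):=\ell^{-2-d}\eta(t/\ell^2,x/\ell)$. For $z\in\R^{1+d}$, and with $\ahom$ as in Lemma~\ref{l.correctors} below, define
\begin{equation}\label{e.defE}
\cE_\ell(z):=\sup\left\{\left|\int\eta_\ell(\cdot-z)(\a-\ahom)\nabla u\right|\ :\ u\in\A(z+Q_\ell),\ \|\nabla u\|_{\underline L^2(z+Q_\ell)}\leq1\right\}.
\end{equation}
This random variable is bounded by $C$ and is $\F_{z+Q_\ell}$-measurable (see Appendix~\ref{s.app}). We also set
\begin{equation*}
\cM(\ell,R):=\|\cE_\ell\|_{\underline L^2(Q_R)}.
\end{equation*}
The following estimate is all that the later sections use.

\begin{proposition}\label{p.M}
For $1\leq\ell\leq R$, we have $\cM(\ell,R)^2\leq C\ell^{-\alpha}+\O_1\bigl(C(\ell/R)^{2+d}\bigr)$.
\end{proposition}

\subsection{Correctors with finite memory}
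We work with the adjoint equation. For a unit vector $e$, let $\psi^\tau$ be the stationary solution of
\begin{equation*}
-\partial_t\psi^\tau=\nabla\cdot\a^\T(e+\nabla\psi^\tau)\quad\text{for }t<\tau,
\qquad\psi^\tau(\tau)=0.
\end{equation*}
For $T\geq1$, we average over the terminal time and define
\begin{equation*}
\psi_T(t):=\frac1T\int_t^{t+T}\psi^\tau(t)\,d\tau,\qquad
\rho_T(t):=\frac1T\psi^{t+T}(t),\qquad
q_T:=\a^\T(e+\nabla\psi_T).
\end{equation*}
These fields are stationary under $\Z\times\Z^d$. By causality, the restriction of $q_T$ to the times in $(t,t+1)$ is $\F_{[t,t+T+1]}$-measurable. In the sense of distributions,
\begin{equation*}
\partial_t\bigl(\1_{(\tau-T,\tau)}\psi^\tau\bigr)
=\psi^\tau(\tau-T)\,\delta_{\tau-T}-\1_{(\tau-T,\tau)}\nabla\cdot\a^\T(e+\nabla\psi^\tau).
\end{equation*}
Integrating over $\tau$ and dividing by $T$, we find
\begin{equation}\label{e.psiT}
\partial_t\psi_T+\nabla\cdot q_T=\rho_T\qquad\text{in }\R^{1+d}.
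\end{equation}
For space-time fields, we write $\aav{F}:=\E\int_{(0,1)^{1+d}}F$ and $\nn{F}:=\aav{|F|^2}^{1/2}$.

\begin{lemma}\label{l.correctors}
There is a deterministic matrix $\ahom$, with $|\ahom|\leq C$ and $\xi\cdot\ahom\xi\geq\Lambda^{-1}|\xi|^2$, such that, for all $T\geq1$ and unit vectors $e$,
\begin{equation}\label{e.correctors}
\nn{\psi_T}+T\nn{\rho_T}\leq CT^{\frac12-\alpha},\qquad
\nn{q_T}\leq C,\qquad
|\aav{q_T}-\ahom^\T e|\leq CT^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Proposition~\ref{p.sublinear} for the field $\a^\T(-t,x)$. Test~\eqref{e.psiT} with $\psi_T$ over the times in $(0,1)$. The time derivative contributes nothing, by stationarity, so
\begin{equation}\label{e.statenergy}
|\aav{\nabla\psi_T\cdot q_T}|=|\aav{\psi_T\rho_T}|\leq CT^{-2\alpha}.
\end{equation}
By ellipticity, this implies $\nn{\nabla\psi_T}\leq C$, and hence the second bound. For $T'\in[T,2T]$, the same computation for the difference of the two equations gives
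\begin{equation*}
\Lambda^{-1}\nn{\nabla\psi_T-\nabla\psi_{T'}}^2
\leq\nn{\psi_T-\psi_{T'}}\,\nn{\rho_T-\rho_{T'}}\leq CT^{-2\alpha}.
\end{equation*}
Summing a geometric series, we see that $\aav{q_T}$ converges at rate $T^{-\alpha}$. The construction is linear in $e$, so we may define $\ahom^\T e$ to be the limit. Finally, \eqref{e.statenergy} and $\aav{\nabla\psi_T}=0$ give
\begin{equation*}
e\cdot\ahom e=\lim_{T\to\infty}\aav{(e+\nabla\psi_T)\cdot\a^\T(e+\nabla\psi_T)}\geq\Lambda^{-1}.\qedhere
\end{equation*}
\end{proof}

\subsection{Control of the expectation}

\begin{lemma}\label{l.expectation}
For all $\ell\geq1$ and $z\in\R^{1+d}$, we have $\E[\cE_\ell(z)^2]\leq C\ell^{-\alpha}$.
\end{lemma}

\begin{proof}
Define $T\geq1$ and an integer $m\in[1,\ell]$ by
\begin{equation*}
\ell=T^{\frac12+\frac{2\alpha}3},\qquad m:=\bigl\lfloor T^{\frac12+\frac\alpha3}\bigr\rfloor.
\end{equation*}
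Fix a unit vector $e$, and write $P_h:=(0,h^2)\times(0,h)^d$.

\smallskip
\emph{Step 1. Averages of the corrector flux.} We claim that, for every $y\in\R^{1+d}$,
\begin{equation}\label{e.variance}
\E\left[\Bigl|\fint_{y+P_m}q_T-\ahom^\T e\Bigr|^2\right]
\leq\frac{CT}{m^2}+CT^{-2\alpha}\leq CT^{-\frac{2\alpha}3}.
\end{equation}
The function $\E[q_T]$ is periodic and $P_m$ has integer sides, so the average has expectation $\aav{q_T}$. It is also the mean of $m^2$ averages over consecutive time slabs of unit length. Each of these has second moment at most $\nn{q_T}^2$, and two of them are independent if their indices differ by at least $T+2$. The variance is therefore at most $CT/m^2$, and~\eqref{e.variance} follows from~\eqref{e.correctors}.

\smallskip
\emph{Step 2. The oscillating test function.} We rescale $z+Q_\ell$ to $Q_1$. With $S(t,x):=z+(\ell^2t,\ell x)$, put
\begin{equation*}
\tilde\a:=\a\circ S,\qquad
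\psi:=\ell^{-1}\psi_T\circ S,\qquad
\rho:=\ell\,\rho_T\circ S,\qquad
\sigma:=q_T\circ S-\ahom^\T e.
\end{equation*}
Then $\sigma=\tilde\a^\T(e+\nabla\psi)-\ahom^\T e$ and $\partial_t\psi+\nabla\cdot\sigma=\rho$. A competitor in~\eqref{e.defE} becomes a solution of $\partial_tu=\nabla\cdot(\tilde\a\nabla u)$ in $Q_1$ with $\|\nabla u\|_{\underline L^2(Q_1)}\leq1$. By Lemma~\ref{l.poincare}, we may subtract a constant so that $\|u\|_{H^1_\pa(Q_1)}\leq C$. The two equations give
\begin{equation*}
0=\int\partial_t(\eta\psi u)
=\int\bigl(\psi u\,\partial_t\eta+\eta\rho u+\sigma\cdot\nabla(\eta u)-\nabla(\eta\psi)\cdot\tilde\a\nabla u\bigr).
\end{equation*}
Since $\sigma\cdot\nabla u-\nabla\psi\cdot\tilde\a\nabla u=e\cdot(\tilde\a-\ahom)\nabla u$, this can be written as
\begin{equation}\label{e.tartar}
\int\eta\,e\cdot(\tilde\a-\ahom)\nabla u
=\int\psi\,(\nabla\eta\cdot\tilde\a\nabla u-u\,\partial_t\eta)-\int\eta\rho u-\int\sigma\cdot u\nabla\eta.
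\end{equation}
To treat the last term, set $w:=u\nabla\eta$, $h:=m/\ell$ and $\overline\sigma(y):=\fint_{y+P_h}\sigma$. The field $w$ is compactly supported in $Q_1$ and has norm at most $C$ in $H^1_\pa(\R\times\R^d)$. By Lemma~\ref{l.shift},
\begin{equation*}
\left|\int(\sigma-\overline\sigma)\cdot w\right|
=\left|\fint_{P_h}\int\sigma\cdot\bigl(w-w(\cdot-y)\bigr)\,dy\right|
\leq Ch\|\sigma\|_{L^2((-2,2)^{1+d})}.
\end{equation*}
Thus the left side of~\eqref{e.tartar} is bounded in absolute value by
\begin{equation*}
C\left(\|\psi\|_{L^2(Q_1)}+\|\rho\|_{L^2(Q_1)}+h\|\sigma\|_{L^2((-2,2)^{1+d})}+\|\overline\sigma\|_{L^2(Q_1)}\right),
\end{equation*}
which does not depend on $u$.

\smallskip
\emph{Step 3. The conclusion.} Take the supremum over $u$ and sum over $e$ in a basis. By stationarity, \eqref{e.correctors} and~\eqref{e.variance},
\begin{equation*}
\E[\cE_\ell(z)^2]^{\frac12}
\leq C\left(\ell^{-1}T^{\frac12-\alpha}+\ell\,T^{-\frac12-\alpha}+\frac m\ell+T^{-\frac\alpha3}\right)
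\leq CT^{-\frac\alpha3}.
\end{equation*}
Since $\ell\leq T^{2/3}$, the lemma follows.
\end{proof}

\subsection{Control of the fluctuations}
This is the only place where independence in space is used.

\begin{proof}[Proof of Proposition~\ref{p.M}]
Tile $\R^{1+d}$ by the boxes $K_j:=(\ell^2j_0,\ell j')+P_\ell$, where $j=(j_0,j')\in\Z\times\Z^d$, and keep those that meet $Q_R$. Their number $n$ is comparable to $(R/\ell)^{2+d}$. The variables $X_j:=\fint_{K_j}\cE_\ell^2$ satisfy
\begin{equation*}
0\leq X_j\leq C,\qquad\E[X_j]\leq C\ell^{-\alpha},\qquad\cM(\ell,R)^2\leq\frac Cn\sum_jX_j.
\end{equation*}
Each $X_j$ is $\F_{K_j+Q_\ell}$-measurable. Split the indices into the $b:=4^{1+d}$ residue classes modulo~$4$. Within a class, the sets $K_j+Q_\ell$ are at distance at least one from each other, so the $X_j$ are independent. We use H\"older's inequality over the classes and the bound $e^x\leq1+2x$ on $[0,1]$. For small $c$, this gives
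\begin{equation*}
\E\Bigl[\exp\Bigl(c\sum_jX_j\Bigr)\Bigr]
\leq\prod_j\E\bigl[\exp(bcX_j)\bigr]^{1/b}
\leq\exp\Bigl(2c\sum_j\E[X_j]\Bigr).
\end{equation*}
Since $e^{x_+}\leq1+e^x$, we obtain $\sum_jX_j\leq Cn\ell^{-\alpha}+\O_1(1/c)$. It remains to divide by $n$.
\end{proof}

\section{Quantitative homogenization of the Cauchy-Dirichlet problem}\label{s.CDP}

We first bound the homogenization error by $\cM$ for each coefficient field, and then choose the scales. In this section, constants may also depend on $V$.

\subsection{A deterministic estimate}

\begin{proposition}\label{p.det}
There is $\gamma(U,d,\Lambda)\in(0,\frac12]$ such that, whenever $\ell\geq1$ and $r\in(0,1]$ satisfy $\ep\ell\leq r^2$, the left side of~\eqref{e.main} is at most
\begin{equation*}
C\|f\|_{H^1_\pa(V)}\left(r^\gamma+r^{-3-d}\cM(\ell,\ep^{-1})\right).
\end{equation*}
\end{proposition}

\begin{proof}
Normalize $\|f\|_{H^1_\pa(V)}=1$. Testing the equations with $u^\ep-f$ and $u-f$ bounds $u^\ep$ and $u$ by $C$ in $L^2(I;H^1(U))$. We may therefore assume that $r\leq\frac12$ and $4r^4\leq|I|$. Set
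\begin{equation*}
D:=(\a^\ep-\ahom)\nabla u^\ep,\qquad h:=\ep\ell,\qquad\cM:=\cM(\ell,\ep^{-1}),
\end{equation*}
so that $\|D\|_{L^2(V)}\leq C$. Let $U_r:=\{x\in U:\dd(x)>r\}$. Choose a smooth $\chi:\R^d\to[0,1]$ which equals one on $U_{2r}$, vanishes outside $U_r$, and satisfies $|\nabla\chi|^2+|\nabla^2\chi|\leq Cr^{-2}$.

\smallskip
\emph{Step 1. Interior test fields.} We claim that, if $w\in H^1_\pa(I\times\R^d)$ vanishes outside $I\times U_r$, then
\begin{equation}\label{e.interior}
\left|\int_VD\cdot w\right|\leq C\left(r^2+r^{-2-d}\cM\right)\|w\|_{H^1_\pa(I\times\R^d)}.
\end{equation}
Suppose that $w$ has unit norm, and put $\tilde w:=\eta_{r^2}\ast(\1_{(I_-+2r^4,0)}w)$. Both parts of Lemma~\ref{l.shift}, together with $h\leq r^2$, give the first of the bounds
\begin{equation*}
\|w-\eta_h\ast\tilde w\|_{L^2(V)}\leq Cr^2,\qquad\|\tilde w\|_{L^\infty}\leq Cr^{-2-d}.
\end{equation*}
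The second is the Cauchy-Schwarz inequality. If $\tilde w$ does not vanish at $z=(t,x)$, then $z\in V$ and $z+Q_h\subseteq V$. For such $z$, rescaling~\eqref{e.defE} gives
\begin{equation*}
\left|\int\eta_h(\cdot-z)D\right|\leq\cE_\ell\left(\frac t{\ep^2},\frac x\ep\right)\|\nabla u^\ep\|_{\underline L^2(z+Q_h)}.
\end{equation*}
Multiply by $|\tilde w(z)|$ and integrate. By the Cauchy-Schwarz inequality and Fubini's theorem,
\begin{equation*}
\left|\int_VD\cdot(\eta_h\ast\tilde w)\right|\leq Cr^{-2-d}\cM\,\|\nabla u^\ep\|_{L^2(V)},
\end{equation*}
and~\eqref{e.interior} follows.

\smallskip
\emph{Step 2. The weak norm of $D$.} Suppose that $\|w\|_{H^1_\pa(V)}\leq1$. Then $\|\chi w\|_{H^1_\pa(I\times\R^d)}\leq Cr^{-1}$, and~\eqref{e.layer} gives $\|(1-\chi)w\|_{L^2(V)}\leq Cr^{1/2}$. Hence
\begin{equation}\label{e.weakD}
\|D\|_{\widehat H^{-1}_\pa(V)}\leq C\left(r^{1/2}+r^{-3-d}\cM\right).
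\end{equation}

\emph{Step 3. The dual problem.} Given $g$ with $\|g\|_{L^2(V)}=1$, let $v$ solve
\begin{equation*}
-\partial_tv-\nabla\cdot(\ahom^\T\nabla v)=g\quad\text{in }V,
\qquad v=0\quad\text{on }(I\times\partial U)\cup(\{0\}\times U).
\end{equation*}
We claim that, for a suitable $\gamma$,
\begin{equation}\label{e.dual}
\|\nabla v-\nabla(\chi v)\|_{L^2(V)}\leq Cr^\gamma,\qquad
\|\nabla(\chi v)\|_{H^1_\pa(I\times\R^d)}\leq Cr^{-1}.
\end{equation}
The weight $\omega:=(\dd+r)^{-\gamma}$ satisfies $|\nabla\omega|\leq\gamma\omega/\dd$, $\omega\dd\leq1$ and $\omega\geq\frac12$. Put $A:=\|\omega\nabla v\|_{L^2(V)}$ and $B:=\|\omega v/\dd\|_{L^2(V)}$, both of which are finite. Applying~\eqref{e.hardy} to $\omega v$ gives $B\leq C_U(A+\gamma B)$. Testing the equation with $\omega^2v$ gives
\begin{equation*}
\tfrac12\|\omega v(I_-)\|_{L^2(U)}^2+\Lambda^{-1}A^2\leq2|\ahom|\gamma AB+B.
\end{equation*}
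For $\gamma(U,d,\Lambda)$ small enough, these two inequalities imply $A+B\leq C$. Since $\omega\geq(3r)^{-\gamma}$ on $U\setminus U_{2r}$, we deduce that
\begin{equation*}
\bigl\||\nabla v|+r^{-1}|v|\bigr\|_{L^2(I\times(U\setminus U_{2r}))}\leq Cr^\gamma.
\end{equation*}
This gives the first bound in~\eqref{e.dual}. It also shows that
\begin{equation*}
(-\partial_t-\nabla\cdot\ahom^\T\nabla)(\chi v)
=\chi g-\nabla\chi\cdot(\ahom+\ahom^\T)\nabla v-v\,\nabla\cdot(\ahom^\T\nabla\chi)
\end{equation*}
has norm at most $Cr^{-1}$ in $L^2(I\times\R^d)$. This is an equation on the whole space with constant coefficients and zero terminal data. The Fourier transform in $x$ therefore bounds $\nabla^2(\chi v)$ and $\partial_t(\chi v)$ in $L^2$ by $Cr^{-1}$. As $\|\nabla(\chi v)\|_{L^2}\leq C$, the second bound in~\eqref{e.dual} follows.

\smallskip
\emph{Step 4. The conclusion.} The difference $u^\ep-u\in H^1_{\pa,\sqcup}(V)$ solves
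\begin{equation*}
(\partial_t-\nabla\cdot\ahom\nabla)(u^\ep-u)=\nabla\cdot D.
\end{equation*}
Testing with $v$ gives $\int_V(u^\ep-u)g=-\int_VD\cdot\nabla v$. By~\eqref{e.interior} and~\eqref{e.dual},
\begin{equation*}
\|u^\ep-u\|_{L^2(V)}\leq C\left(r^\gamma+r^{-3-d}\cM\right).
\end{equation*}
Since $u^\ep-u$ vanishes on $I\times\partial U$, an integration by parts in space gives
\begin{equation*}
\|\nabla u^\ep-\nabla u\|_{\widehat H^{-1}_\pa(V)}\leq C\|u^\ep-u\|_{L^2(V)}.
\end{equation*}
The bound for the flux follows from~\eqref{e.weakD} and $\a^\ep\nabla u^\ep-\ahom\nabla u=D+\ahom\nabla(u^\ep-u)$.
\end{proof}

\subsection{The proof of Theorem~\ref{t.CDP}}
Let $\kappa:=2+d-s$. For each integer $n\geq1$, set
\begin{equation*}
\ell_n:=2^{\frac{n\kappa}{2(3+d)}},\qquad r_n:=\ell_n^{-\frac\alpha{4(3+d)}}.
\end{equation*}
Note that $1\leq\ell_n\leq2^{n/2}$. By Proposition~\ref{p.M}, there are nonnegative random variables $Y_n\leq\O_1(1)$ such that, for all $\ep\in(2^{-n-1},2^{-n}]$,
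\begin{equation*}
\cM(\ell_n,\ep^{-1})^2\leq C\cM(\ell_n,2^{n+1})^2\leq C\ell_n^{-\alpha}+C(2^{-n}\ell_n)^{2+d}Y_n.
\end{equation*}
For these $\ep$ we have $\ep\ell_n\leq\ell_n^{-1}\leq r_n^2$, so Proposition~\ref{p.det} applies. Since $r_n^{-3-d}=\ell_n^{\alpha/4}$ and $\ell_n^{3+d}=2^{n\kappa/2}$, Young's inequality gives
\begin{equation*}
r_n^{-3-d}\cM(\ell_n,\ep^{-1})
\leq\ell_n^{-\alpha/4}+\ell_n^{3\alpha/4}\cM(\ell_n,\ep^{-1})^2
\leq C\ell_n^{-\alpha/4}+C\ep^s2^{-n\kappa/2}Y_n.
\end{equation*}
We thus obtain~\eqref{e.main} with
\begin{equation*}
\beta:=\frac{\alpha\gamma}{8(3+d)^2}
\qquad\text{and}\qquad
\X:=\sum_{n\geq1}2^{-n\kappa/2}Y_n\leq\O_1(C(s,d)).
\end{equation*}
The variable $\X$ depends on neither $f$ nor $\ep$, so the theorem is proved.\qed

\section{Regularity theory}\label{s.reg}

We now deduce Theorem~\ref{t.reg}, by the induction on the degree used in~\cite[Chapter~3]{AKM}. Write $\|\cdot\|_R:=\|\cdot\|_{\underline L^2(Q_R)}$. By scaling and the equivalence of norms in finite dimension, the homogeneous components $p_j$ of any $p\in\Ahom_k$ satisfy $\|p_j\|_R\leq C(k,d)\|p\|_R$. Consequently,
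\begin{equation}\label{e.poly}
\|p\|_R\leq C(k,d)(R/r)^k\|p\|_r\qquad\text{for }r\leq R.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.reg}]
\emph{Step 1. Caloric approximation.} Apply Theorem~\ref{t.CDP} with $V=Q_{1/2}$ and the exponent $s':=\frac12(s+2+d)$. Choose $\delta$ such that $1/\delta$ is an integer, $\delta\leq\frac14$, and $3\delta\leq\min\{\beta(2+d-s'),s'-s\}$. Let $X:=\max\{C_0,\X^{1/s}\}$, with $C_0(s,d,\Lambda)\geq2$ large. Then $X\leq\O_s(C(s,d,\Lambda))$. For $R\geq X$ and $\ep=1/R$, the last factor in~\eqref{e.main} is at most $2C_0^{-\delta}R^{-2\delta}$.

If $u$ solves either the heterogeneous or the homogenized equation in $Q_R$, then the Caccioppoli inequality shows that $f(t,x):=u(R^2t,Rx)$ satisfies $\|f\|_{H^1_\pa(Q_{1/2})}\leq C\|u\|_R$. Hence, for $R\geq X$, there is a solution $\overline u$ of the other equation in $Q_{R/2}$ such that
\begin{equation}\label{e.approx}
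\|u-\overline u\|_{R/2}\leq R^{-2\delta}\|u\|_R.
\end{equation}

From now on, $C$ depends only on $(k,d,\Lambda)$, while $K$ and $r_0$ may also depend on $\delta$. We will construct, by induction on $k$, a linear map $\Phi:\Ahom_k\to\A(Q_\infty)$ such that
\begin{equation}\label{e.Phi}
\|\Phi p-p\|_R\leq KR^{-2\delta}\|p\|_R\qquad\text{for }p\in\Ahom_k,\ R\geq X.
\end{equation}
For $k=0$, we take $\Phi p:=p$.

\smallskip
\emph{Step 2. Decay of the excess.} Assume~\eqref{e.Phi} in degree $k$, and let $\mu\in\{k+\frac12,k+1-\delta\}$. We claim that there are $r_0\geq1$ and $C_\mu=C(\mu,d,\Lambda)$ with the following property. If $R\geq X':=\max\{X,r_0\}$ and $u\in\A(Q_R)\cap L^2(Q_R)$, then some $p\in\Ahom_k$ satisfies
\begin{equation}\label{e.excess}
\|p\|_R\leq C_\mu\|u\|_R
\quad\text{and}\quad
\|u-\Phi p\|_r\leq C_\mu(r/R)^\mu\|u\|_R\quad\text{for }r\in[X',R].
\end{equation}
Given $r\geq X'$ and $v\in\A(Q_r)\cap L^2(Q_r)$, take $\overline v$ from~\eqref{e.approx}. Let $q\in\Ahom_k$ be its Taylor polynomial of parabolic degree $k$ at the origin. By the interior estimates for $\overline v$, \eqref{e.approx} and~\eqref{e.Phi}, we have $\|q\|_r\leq C\|v\|_r$ and, for $\vartheta\in(0,\frac14]$,
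\begin{equation*}
\|v-\Phi q\|_{\vartheta r}\leq\left(C\vartheta^{k+1}+K\vartheta^{-1-\frac d2}r^{-2\delta}\right)\|v\|_r.
\end{equation*}
Choose $\vartheta(\mu,d,\Lambda)$ and then $r_0$ so that the factor in parentheses is at most $\vartheta^\mu$. We also require $Kr_0^{-\delta}\leq\frac12$ for the constant $K$ in~\eqref{e.Phi}.

Starting from $u$, apply this estimate successively at those radii $\vartheta^jR$ which are at least $X'$. We obtain finitely many $q_j\in\Ahom_k$ such that
\begin{equation*}
\Bigl\|u-\sum_{i<j}\Phi q_i\Bigr\|_{\vartheta^jR}\leq\vartheta^{j\mu}\|u\|_R,
\qquad
\|q_j\|_{\vartheta^jR}\leq C\vartheta^{j\mu}\|u\|_R.
\end{equation*}
For $i\geq j$, the bounds~\eqref{e.Phi} and~\eqref{e.poly} give
\begin{equation*}
\|\Phi q_i\|_{\vartheta^jR}\leq2\|q_i\|_{\vartheta^jR}\leq C\vartheta^{j\mu}\vartheta^{(i-j)(\mu-k)}\|u\|_R.
\end{equation*}
Summing over $i\geq j$ proves~\eqref{e.excess} for $p:=\sum_iq_i$ at the radii $\vartheta^jR$, and hence for all $r\in[X',R]$.

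If $C_\mu$ is replaced by $K$, then the claim holds with $X$ in place of $X'$. Indeed, $X'/X\leq r_0$, so we may take $p=0$ when $R<X'$, and otherwise use $\|\cdot\|_r\leq K\|\cdot\|_{X'}$ for $r\in[X,X']$.

\smallskip
\emph{Step 3. Extension of $\Phi$ to degree $k+1$.} It suffices to define $\Phi$ on an $L^2(Q_1)$-orthogonal basis of the homogeneous elements of degree $k+1$ in $\Ahom_{k+1}$. Let $p$ be such an element, normalized so that $\|p\|_R=R^{k+1}$, and set $R_j:=2^jX$. By~\eqref{e.approx}, there are $u_j\in\A(Q_{R_j})$ with $\|u_j-p\|_{R_j}\leq CR_j^{k+1-2\delta}$. Step~2, applied to $u_{j+1}-u_j$ with $\mu=k+1-\delta$, gives $q_j\in\Ahom_k$ such that
\begin{equation*}
\|q_j\|_{R_j}\leq KR_j^{k+1-2\delta},\qquad
\|u_{j+1}-u_j-\Phi q_j\|_{R_i}\leq KR_i^{k+1-\delta}R_j^{-\delta}\quad\text{for }i\leq j.
\end{equation*}
Thus $u_n-\sum_{j<n}\Phi q_j$ converges in each $L^2(Q_{R_i})$ as $n\to\infty$. We define $\Phi p$ to be the limit, which is a solution by the Caccioppoli inequality. In $Q_{R_i}$,
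\begin{equation*}
\Phi p-p=(u_i-p)-\sum_{j<i}\Phi q_j+\sum_{j\geq i}(u_{j+1}-u_j-\Phi q_j).
\end{equation*}
Using~\eqref{e.Phi} and~\eqref{e.poly} for the middle sum, we obtain
\begin{equation*}
\|\Phi p-p\|_{R_i}
\leq K\Bigl(R_i^{k+1-2\delta}+\sum_{j<i}R_i^kR_j^{1-2\delta}+\sum_{j\geq i}R_i^{k+1-\delta}R_j^{-\delta}\Bigr)
\leq KR_i^{k+1-2\delta}.
\end{equation*}
This gives~\eqref{e.Phi} in degree $k+1$ and completes the induction.

\smallskip
\emph{Step 4. The three statements.} By~\eqref{e.Phi}, the map $\Phi$ sends $\Ahom_k$ into $\A_k$. Apply Step~2 in degree $k+1$ with $\mu=k+\frac32$, and let $X'=\max\{X,r_0(k,\delta,d,\Lambda)\}$ be the resulting scale. Split the polynomial in~\eqref{e.excess} as $p=p'+p''$, with $p'\in\Ahom_k$ and $p''$ homogeneous of degree $k+1$. For $r\in[X',R]$,
\begin{equation}\label{e.Ck1}
\|u-\Phi p'\|_r\leq\|u-\Phi p\|_r+2\|p''\|_r\leq C(r/R)^{k+1}\|u\|_R.
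\end{equation}
If $u\in\A_k$, then sending $R\to\infty$ shows that $u$ agrees on each $Q_r$ with an element of the finite-dimensional space $\Phi(\Ahom_k)$. This element does not depend on $r\geq X'$, because $\|\Phi q\|_{X'}\geq\frac12\|q\|_{X'}$ for $q\in\Ahom_k$. Hence $\Phi:\Ahom_k\to\A_k$ is a bijection. An element of $\Ahom_k$ is determined by its restriction to $t=0$, which is an arbitrary polynomial of degree at most $k$. This gives the formula for the dimension.

By~\eqref{e.Phi} and~\eqref{e.Ck1}, statements (i)--(iii) hold above the scale $X'$ with a constant $C(k,d,\Lambda)$. As at the end of Step~2, they also hold above the scale $X$ with a constant $K(k,\delta,d,\Lambda)$. To obtain one scale for all $k$, with constants independent of $s$, set
\begin{equation*}
\X_s:=\max\Bigl\{X,\ \max_{k\leq1/\delta}r_0(k,\delta,d,\Lambda)\Bigr\}\leq\O_s(C(s,d,\Lambda)).
\end{equation*}
For $k\leq1/\delta$, we use the first version. For $k>1/\delta$, we use the second: since $1/\delta$ is then an integer smaller than $k$, the constant $K$ is bounded in terms of $(k,d,\Lambda)$.
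\end{proof}

\appendix

\section{Stationary solutions and measurability}\label{s.app}

We justify here the facts recalled at the start of Section~\ref{s.sublinear}, and the measurability of~\eqref{e.defE}. In a separable Hilbert space, the Borel $\sigma$-algebra is generated by any dense set of linear functionals. Hence every Borel function of $\a\1_W\in L^2_{\mathrm{loc}}$ is $\F_W$-measurable.

\subsubsection*{Integration by parts}
Choose $\chi\in C_c^\infty(\R^d)$ whose $\Z^d$-translates sum to one. If $w$ is an integrable stationary field, then $\E[w]$ is periodic, so $\E\int\chi w=\av w$ and $\E\int w\nabla\chi=0$. Testing $\nabla\cdot F$ with $\chi g$ and taking expectations proves~\eqref{e.ibp}. Next, suppose that $v,g\in C_t\cH\cap L^2_t\cH^1$ satisfy $\partial_tv=\nabla\cdot F+F_0$ and $\partial_tg=\nabla\cdot G+G_0$, with $F,F_0,G,G_0\in L^2_t\cH$. The expectation of the product rule for $\int\chi vg$ is
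\begin{equation*}
\frac d{dt}\av{vg}=\av{F_0g-F\cdot\nabla g}+\av{G_0v-G\cdot\nabla v}.
\end{equation*}
This gives the energy identities used above, the estimate~\eqref{e.energy}, uniqueness, and the conservation of $\av{vg}$ under~\eqref{e.pair}.

\subsubsection*{Existence and causality}
Let $\nu(dx):=e^{-|x|}dx$. Elements of $\cH$ belong to $L^2(\Omega;L^2(\nu))$. The form $(v,\varphi)\mapsto\int\nabla(e^{-|x|}\varphi)\cdot\a\nabla v$ is bounded on $H^1(\nu)$, and it is coercive up to a multiple of $\|v\|_{L^2(\nu)}^2$. By Lions' theorem~\cite[Chapter~3]{LM}, for each $\a$, the Cauchy problem for $\partial_tv=\nabla\cdot(\a\nabla v+F)$ has a unique solution in $C_tL^2(\nu)\cap L^2_tH^1(\nu)$. Its norm on $[t_0,t_1]$ is at most
\begin{equation*}
C(t_1-t_0,d,\Lambda)\bigl(\|v(t_0)\|_{L^2(\nu)}+\|F\|_{L^2_tL^2(\nu)}\bigr).
\end{equation*}
If $\a_n\in\Omega$ converge to $\a$ in $L^2_{\mathrm{loc}}([t_0,t_1]\times\R^d)$, then $(\a_n-\a)\nabla v\to0$ in $L^2_tL^2(\nu)$ by dominated convergence. The solution therefore depends continuously on the data and on the restriction of $\a$, which gives causality. In the same way, $\phi^\tau$ and $\psi^\tau$, extended by zero, depend continuously on $\tau$; this justifies the integrals over $\tau$ in Section~\ref{s.flux}. Translates of $\nu$ are comparable to $\nu$, so uniqueness shows that stationary data give stationary solutions. Taking second moments in the bound above places these solutions in $C_t\cH\cap L^2_t\cH^1$.

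\subsubsection*{Measurability of $\cE_\ell$}
Suppose that $\a_n\in\Omega$ converge to $\a$ in $L^2(Q_\ell)$, and let $u$ be a competitor in the definition of $\cE_\ell(0)$ for $\a$. By Lemma~\ref{l.poincare}, $u\in H^1_\pa(Q_\ell)$. Let $u_n\in u+H^1_{\pa,\sqcup}(Q_\ell)$ solve the equation with coefficients $\a_n$. Then
\begin{equation*}
\|\nabla u_n-\nabla u\|_{L^2(Q_\ell)}\leq\Lambda\|(\a_n-\a)\nabla u\|_{L^2(Q_\ell)}\to0.
\end{equation*}
It follows that $\cE_\ell(z)$ is a lower semicontinuous function of $\a(z+\cdot)\in L^2(Q_\ell)$. It is therefore $\F_{z+Q_\ell}$-measurable, and jointly measurable in $(z,\a)$.

\begin{thebibliography}{99}
\small

\bibitem{ABM} S.~Armstrong, A.~Bordas and J.-C.~Mourrat. Quantitative stochastic homogenization and regularity theory of parabolic equations. \emph{Anal. PDE} 11 (2018), 1945--2014. arXiv:1705.07672.

\bibitem{AK} S.~Armstrong and T.~Kuusi. Elliptic homogenization from qualitative to quantitative. arXiv:2210.06488.

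\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat. \emph{Quantitative stochastic homogenization and large-scale regularity}. Grundlehren Math. Wiss. 352, Springer, 2019.

\bibitem{AS} S.~Armstrong and C.~Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 423--481.

\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.

\bibitem{BCF} P.~Bella, A.~Chiarini and B.~Fehrman. A Liouville theorem for stationary and ergodic ensembles of parabolic systems. \emph{Probab. Theory Related Fields} 173 (2019), 759--812.

\bibitem{DGO} M.~Duerinckx, A.~Gloria and F.~Otto. The structure of fluctuations in stochastic homogenization. \emph{Comm. Math. Phys.} 377 (2020), 259--306.

\bibitem{GX} J.~Geng and Q.~Xu. Sharp error estimates in stochastic homogenization of parabolic systems with time-dependent coefficients. arXiv:2605.18201.

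\bibitem{GNO} A.~Gloria, S.~Neukamm and F.~Otto. Quantification of ergodicity in stochastic homogenization: optimal bounds via spectral gap on Glauber dynamics. \emph{Invent. Math.} 199 (2015), 455--515.

\bibitem{GO} A.~Gloria and F.~Otto. The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations. arXiv:1510.08290.

\bibitem{JR} M.~Joseph and F.~Rassoul-Agha. Almost sure invariance principle for continuous-space random walk in dynamic random environment. arXiv:1004.0920.

\bibitem{Lau} A.~Lau. Coarse-graining and quantitative stochastic homogenization of parabolic equations in high contrast. arXiv:2604.07528.

\bibitem{LM} J.-L.~Lions and E.~Magenes. \emph{Non-homogeneous boundary value problems and applications, Vol.~I}. Springer, 1972.

\bibitem{MT} F.~Murat and L.~Tartar. $H$-convergence. In \emph{Topics in the mathematical modelling of composite materials}, Birkh\"auser, 1997, 21--43.

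\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Necas} J.~Ne\v{c}as. Sur une m\'ethode pour r\'esoudre les \'equations aux d\'eriv\'ees partielles du type elliptique, voisine de la variationnelle. \emph{Ann. Scuola Norm. Sup. Pisa (3)} 16 (1962), 305--326.

\bibitem{RS} F.~Rassoul-Agha and T.~Sepp\"al\"ainen. An almost sure invariance principle for random walks in a space-time random environment. \emph{Probab. Theory Related Fields} 133 (2005), 299--314.

\end{thebibliography}

\end{document}
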